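\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Rational dilation in two variables]
{Rational dilation on products, symmetrized products and fibred domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational dilation is said to hold on a compact set $K\subseteq\C^2$
if every commuting pair that has $K$ as a spectral set dilates to a
normal pair with spectrum in $K$. We prove that among products and
symmetrized products of finitely connected planar domains, it holds
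only on the bidisc and the symmetrized bidisc, up to conformal
equivalence. In particular, the dilation theorems of And\^o and of
Agler and Young cannot be combined with Agler's theorem for the
annulus, and there are $3\times3$ counterexamples. We also settle the
problem for domains fibred over a planar domain with smooth, strongly
convex boundary fibres. In this infinite dimensional class, the bidisc
is the only domain on which rational dilation holds.
\end{abstract}

\maketitle

\section{INTRODUCTION AND PRELIMINARIES}

For a compact set $K\subseteq\C^d$, let $\Rat(K)$ consist of the
quotients of polynomials whose denominators have no zero on $K$. The
set $K$ is a \emph{spectral set} for a commuting tuple $T$ if it
contains the joint spectrum of $T$ and $\|h(T)\|\le\|h\|_K$ for all
$h\in\Rat(K)$. It is a \emph{complete spectral set} if the inequality
also holds for matrices over $\Rat(K)$.

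\begin{defn}
A \emph{normal dilation on $K$} of a tuple $T$ acting on $\mathcal H$
is a commuting normal tuple $N$ on a larger space, with spectrum in
$K$, such that $h(T)=P_{\mathcal H}h(N)|_{\mathcal H}$ for all
$h\in\Rat(K)$. \emph{Rational dilation holds on $K$} if every tuple
having $K$ as a spectral set has such a dilation.
\end{defn}

By Arveson's theorem \cite{Arv}, a normal dilation exists exactly when
$K$ is a complete spectral set, and its spectrum can then be placed in
the Shilov boundary. In one variable, rational dilation holds on the
disc and on the annulus \cite{Ag}, but fails on triply connected
domains \cite{AHR,DM}. In three variables it fails on the tridisc
\cite{Par}, and it was recently shown to fail on the tetrablock
\cite{MR} and the pentablock \cite{Pent}. In two variables it holds on
the bidisc, by And\^o \cite{And}, and on the symmetrized bidisc
$\Gamma$, by Agler and Young \cite{AY}. The latter theorem is the
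starting point of the model theory of $\Gamma$-contractions, including
the functional model of Bhattacharyya and Pal \cite{BP}.

How far does this two-variable theory extend? The first candidates are
built from the annulus in the way that the bidisc and $\Gamma$ are
built from the disc. They are the products $\overline{R_1}\times
\overline{R_2}$ and the \emph{symmetrized products}
\[
\Gamma(R)=\{(z+w,zw):z,w\in\overline R\}.
\]
The next candidates are deformations of the bidisc in which the second
factor varies with the first. We treat both through the following
class.

Let $R$ be the unit disc $\D$, in which case we put $g=0$, or a bounded
domain whose boundary consists of $g+1\ge2$ disjoint analytic Jordan
curves. Let $X\subseteq\partial R\times\C$ be a compact set whose
fibres $X_\zeta$ are convex, contain $0$ in their interiors, and are
bounded by smooth curves of positive curvature that depend smoothly on
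$\zeta$. Put $\mathcal A=\Rat(\overline R)[w]$ and
\[
\widehat X=\{(z,w)\in\overline R\times\C:|h(z,w)|\le\|h\|_X
\text{ for all }h\in\mathcal A\}.
\]
This is the maximal ideal space of the closure of $\mathcal A$ in
$C(X)$. Hence $\widehat X$ is a spectral set for a commuting pair of
matrices with spectrum in $R\times\C$ as soon as the defining
inequality holds on $\mathcal A$. For $R=\D$, the set $\widehat X$ is
the polynomial hull of $X$. Such hulls are familiar from $H^\infty$
control \cite{AW,Fo,HM}.

\begin{defn}\label{fibred}
A compact set $K$ is \emph{fibred over $R$ with face $X$} if it is the
closure of a domain in $R\times\C$, it contains $\widehat X$, and
$K\cap(\partial R\times\C)=X$. It is \emph{trivial} if $R=\D$ and there
is a function $\Phi$ in the bidisc algebra such that
$(\lambda,u)\mapsto(\lambda,\Phi(\lambda,u))$ is a homeomorphism of
$\overline\D{}^2$ onto $K$.
\end{defn}

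No convexity or smoothness is required of the fibres over interior
points of $R$.

Section 2 contains the function theory that we need. In Section 3 we
show that rational dilation fails on every set fibred over a multiply
connected domain. In Section 4 we deduce that it holds on
$\overline{R_1}\times\overline{R_2}$, or on $\Gamma(R)$, if and only if
the planar domains involved are simply connected. For the annulus the
counterexamples are $3\times3$ matrices. This size is optimal, since
contractive homomorphisms of uniform algebras into the $2\times2$
matrices are completely contractive \cite{Ag2,Pau}. In Section 5 we
prove that rational dilation holds on a fibred set if and only if the
set is trivial. For example, it fails on $\Gamma\cap\{|p|\le r\}$ for
every $0<r<1$. We do not classify all compact subsets of $\C^2$, and
our arguments use both the convexity and the smoothness of the face.

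The matrices in Section 3 are compressions of multiplication operators
on the weighted Hardy spaces of Abrahamse \cite{Ab}. It is well known
that a single weight does not govern interpolation on a multiply
connected domain \cite{Ab,MP}. That fact does not decide the present
problem, because a counterexample must satisfy von Neumann's inequality
for every scalar function of two variables. Establishing this is the
main step, Lemma \ref{blowup}. The duality in Section 2 is standard in
$H^\infty$ optimization \cite{HM}. The nilpotent pairs in Section 5 are
of the kind introduced by Parrott \cite{Par}; see also \cite{Pau}.

\section{SECTIONS AND SUPPORTING DIFFERENTIALS}

Let $A(R)$ be the algebra of functions continuous on $\overline R$ and
holomorphic in $R$, and let $ds$ be arc length. For a finite set
$F\subseteq R$, let $\mathcal M(F)$ be the space of differentials
$\theta=q\,dz$ with $q\prod_{a\in F}(z-a)\in H^1(R)$. We also regard
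$\theta$ as a measure on $\partial R$. For $v\in\C^F$ put
\[
\theta[v]=2\pi i\sum_{a\in F}v_a\operatorname{Res}_a\theta ,
\]
so that $\int_{\partial R}y\theta=\theta[y|_F]$ for $y\in H^\infty(R)$.
We use three classical facts; see \cite{Fi} for the background.
\begin{enumerate}
\item[(a)] A measure on $\partial R$ that annihilates all functions in
$A(R)$ vanishing on $F$ belongs to $\mathcal M(F)$.
\item[(b)] A real measure that annihilates $A(R)$ is the restriction of
a holomorphic differential on the Schottky double of $R$, which has
genus $g$.
\item[(c)] Let $0\ne\theta\in\mathcal M(F)$, and suppose that on each
boundary curve $\theta/ds$ is a constant multiple of a real function.
Then $\theta$ continues analytically across $\partial R$ by reflection.
By the argument principle, its number of zeros in $R$ minus its number
of poles in $R$ is at most $g-1$.
\end{enumerate}

A \emph{section} is a function $y\in H^\infty(R)$ with
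$y(\zeta)\in X_\zeta$ almost everywhere. The sections form a bounded
convex set $\mathcal S$ which contains a ball about $0$, and their
graphs lie in $\widehat X$. Put
\[
U=\{(z,sy(z)):z\in R,\ y\in\mathcal S,\ 0\le s<1\}.
\]
If $s<s'$, adding a small constant to a member of $s\mathcal S$ gives a
member of $s'\mathcal S$. So $U$ is open. Its fibres $U_z$ are convex
and contain $0$.

\v Cerne \cite{Ce} proved that for every smooth family of Jordan curves
$\gamma_\zeta$, $\zeta\in\partial R$, surrounding $0$, there is a
function in $A(R)\cap C^1(\overline R)$ whose value at each $\zeta$
lies on $\gamma_\zeta$. Apply this to the curves
$(\zeta-z_0)^{-g-1}\partial X_\zeta$, where $z_0\in R$, and multiply by
$(z-z_0)^{g+1}$. We obtain a $C^1$ section $\varphi$ such that
\begin{equation}\label{phi}
\varphi(\zeta)\in\partial X_\zeta\quad(\zeta\in\partial R),\qquad
\varphi\text{ has }N\ge g+1\text{ zeros in }R.
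\end{equation}
Fix such a $\varphi$. If $X=\partial R\times\overline\D$, we take an
Ahlfors function, so that $N=g+1$. Let $\nu(\zeta)$ be the outer unit
normal to $X_\zeta$ at $\varphi(\zeta)$, and put
\[
\mathcal C(F)=\{\theta\in\mathcal M(F):\nu\theta\ge0\text{ on }
\partial R\}.
\]
The condition says that $\re((\varphi(\zeta)-w)\theta/ds)\ge0$ for
almost every $\zeta$ and all $w\in X_\zeta$.

\begin{lem}\label{dual}
Let $F\subseteq R$ be finite.
\begin{enumerate}
\item If $0\neq\theta\in\mathcal M(F)$ and $\nu\theta$ is real, then
$\theta$ has finitely many zeros in $R$, and $N\le|F|+g-1$.
\item If $\mathcal C(F)=\{0\}$, then some $y\in A(R)$ agrees with
$\varphi$ on $F$ and satisfies $y(\zeta)\in\Int X_\zeta$ for all
$\zeta\in\partial R$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\re(\bar\nu\varphi)>0$, the quotient $\nu/\varphi$ has a $C^1$
argument on $\partial R$. After adding a suitable constant on each
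boundary curve, this argument is the imaginary part of some
$\psi\in A(R)$. Fact (c), applied to $e^\psi\varphi\theta$, gives (1).

Suppose that there is no $y$ as in (2). Then the open convex set
$\{u\in C(\partial R):u(\zeta)\in\Int X_\zeta\text{ for all }\zeta\}$
misses the affine space $\{y\in A(R):y|_F=\varphi|_F\}$. Separation
gives a measure $\theta\ne0$ that annihilates the functions in $A(R)$
vanishing on $F$ and satisfies $\re\int(\varphi-u)\theta\ge0$ for all
$u$ in the open set. By (a), $\theta\in\mathcal M(F)$. By continuity
the inequality holds for every continuous selection $u$ of the fibres.
Varying $\varphi$ on small arcs gives $\nu\theta\ge0$.
\end{proof}

\begin{prop}\label{exit}
The graph of $\varphi$ over $R$ lies in $U$. Let $D\subseteq R$ be
finite with $|D|>N$, and put $w^0=\varphi|_D$. Then there are
$0\ne\theta_0\in\mathcal C(D)$ and $v\in\C^D$ such that
\begin{enumerate}
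\item every $\theta\in\mathcal C(D)$ with $\re\theta[v]\ge0$ is a
multiple of $\theta_0$;
\item none of the vectors $w^j=w^0+j^{-1}v+j^{-2}w^0$, $j\ge1$, is the
restriction of a section to $D$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{phi} and Lemma \ref{dual}(1), $\mathcal C(\{z\})=\{0\}$ for
every $z\in R$. So $(z,\varphi(z))\in U$ by Lemma \ref{dual}(2).

Suppose that $\mathcal C(D)=\{0\}$, and take $y$ from Lemma
\ref{dual}(2). Both $\bar\nu(\varphi-y)$ and $\bar\nu\varphi$ have
positive real part on $\partial R$. Hence $\varphi-y$ has exactly $N$
zeros, although it vanishes on $D$. Therefore $\mathcal C(D)\ne\{0\}$.

By Lemma \ref{dual}(1) with $F=\emptyset$, a differential
$\theta\in\mathcal M(D)$ with $\nu\theta$ real is determined by its
residues. Thus $\mathcal C(D)$ is identified with a closed pointed
convex cone in $\C^D$. Such a cone has an exposed ray. In other words,
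there are $\theta_0$ and $v$ such that $\re\theta[v]\le0$ on
$\mathcal C(D)$, with equality exactly on the ray through $\theta_0$.
This gives (1). For $y\in\mathcal S$ we have
$\re\theta_0[y|_D]\le\re\theta_0[w^0]$. On the other hand,
$\re\theta_0[w^0]=\re\int\varphi\theta_0>0$, so that
$\re\theta_0[w^j]>\re\theta_0[w^0]$. This gives (2).
\end{proof}

\section{A MULTIPLY CONNECTED BASE}

\begin{thm}\label{multi}
Let $K$ be fibred over $R$ with face $X$, where $g\ge1$. There is a
pair of commuting diagonalizable matrices, with spectrum in $U$, that
has $K$ as a spectral set but has no normal dilation on $K$. If $g=1$
and $X=\partial R\times\overline\D$, the matrices can be taken to be
$3\times3$.
\end{thm}

Let $\rho>0$ be a locally constant function on $\partial R$, and let
$H^2(\rho)$ be the Hardy space of $R$ with the norm of $L^2(\rho\,ds)$.
Write $k_a$ for its reproducing kernel at $a$. For a finite set
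$D\subseteq R$ put $\mathcal H=\operatorname{span}\{k_a:a\in D\}$, and
let $T$ be the compression to $\mathcal H$ of multiplication by $z$. A
vector $w\in\C^D$ is a function on the spectrum of $T$, and so defines
a matrix $w(T)$. It is the compression of multiplication by any bounded
holomorphic function with the values $w$ on $D$.

By an inner function we mean a nonconstant $f\in A(R)$ with $|f|=1$ on
$\partial R$. Its degree is its number of zeros. Multiplication by $f$
on $H^2(\rho)$ is a shift $M_f$ whose multiplicity is that degree. We
choose $D$, independently of $\rho$, so that $|D|>N$ and the following
holds.
\begin{enumerate}
\item[($*$)] $\mathcal H$ is spanned by pairs $\xi,f\xi$, where both
vectors lie in $\mathcal H$ and $f$ is inner of degree greater than
$2g-2$.
\end{enumerate}
To do so, take $f$ inner of degree greater than $\max(N,2g-2)$, and let
$D=f^{-1}\{\alpha,\beta\}$ for two distinct regular values
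$\alpha,\beta\in\D$. Then $\mathcal H$ is spanned by the vectors
$\xi=(1-\bar\alpha f)^{-1}(1-\bar\beta f)^{-1}e$ and $f\xi$, with
$e\in\ker M_f^*$.

If $g=1$ and $N=2$, any three points will do. Indeed, let $f$ be inner
of degree two. Some nonzero vector of $\mathcal H$ is orthogonal to
$\ker M_f^*$. It has the form $f\xi$, and $\xi\in\mathcal H$ because
$\mathcal H$ is invariant under $M_f^*$. Composing $f$ with a suitable
automorphism of $R$ moves its critical points, and so gives an inner
function $f_1$ of degree two that is not a M\"obius function of $f$.
The planes spanned by $\xi,f\xi$ and by the corresponding pair
$\xi_1,f_1\xi_1$ are therefore different, and ($*$) follows.

We now fix $\theta_0$, $v$ and $w^j$ as in Proposition \ref{exit}. They
do not depend on $\rho$. The counterexample will be $(T,w^j(T))$, for a
suitable weight and large $j$.

For $\eta\in H^2(\rho)$ put $\hat\eta=\bar\eta\rho\,ds$. By (a),
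$\hat k_a\in\mathcal M(\{a\})$, with residue $1/2\pi i$ at $a$. Thus
both $k_a$ and $\bar k_a$ are boundary values of $H^2$ functions in a
collar of $\partial R$. By reflection, $k_a$ and $\hat k_a$ continue
analytically across $\partial R$. In particular
$\xi\hat\eta\in\mathcal M(D)$ for $\xi,\eta\in\mathcal H$, and
\begin{equation}\label{pairing}
\langle w(T)\xi,\eta\rangle=(\xi\hat\eta)[w]\qquad(w\in\C^D).
\end{equation}

\begin{lem}\label{nozero}
For each $z\in R$ there are $\xi,\eta\in\mathcal H$ such that
$\xi\hat\eta$ does not vanish at $z$, and has a pole there if $z\in D$.
\end{lem}

\begin{proof}
If $z\in D$, take $\xi=\eta=k_z$. Let $z\notin D$. The differential
$k_z\hat k_z$ is nonnegative on $\partial R$ and has one pole, so $k_z$
has at most $g$ zeros by (c). Since $|D|>g$, we have
$k_a(z)=\overline{k_z(a)}\ne0$ for some $a\in D$.

Let $k'$ be the reproducing kernel of $H^2(1/\rho)$ at $z$, and write
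$\overline{k'}\rho^{-1}ds=q\,d\zeta$. In the same way, $q$ has a simple
pole at $z$ and at most $g$ zeros. Choose $b\in D$ with $q(b)\ne0$.
Since
\[
\int_{\partial R}q\,\hat k_b=\overline{\int_{\partial R}k'k_b\,d\zeta}=0,
\]
the residues of $q\hat k_b$ at $b$ and $z$ cancel. So $\hat k_b$ does
not vanish at $z$. Take $\xi=k_a$ and $\eta=k_b$.
\end{proof}

\begin{lem}\label{rigid}
If $(T,w(T))$ has a normal dilation on $K$, then $w$ is the restriction
of a section to $D$.
\end{lem}

\begin{proof}
Let $(Z,W)$ be the dilation. By approximation, the dilation identity
holds on $A(R)[w]$. Take $\xi,f\xi$ as in ($*$). The operator $f(Z)$ is
a contraction, and $P_{\mathcal H}f(Z)\xi=f\xi$ has the same norm as
$\xi$. Hence $f(Z)\xi=f\xi$, and both $\xi$ and $f\xi$ lie in the
spectral subspace of $Z$ for $\partial R$. By ($*$) this subspace
contains $\mathcal H$. We may therefore assume that $(Z,W)$ has its
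spectrum in $X$.

Let $E$ be the spectral measure of $Z$, and for $\xi,\eta\in\mathcal H$
put
\[
\omega_{\xi,\eta}=\langle E(\cdot)\xi,\eta\rangle-\xi\bar\eta\rho\,ds .
\]
The measure $\omega_{\xi,\xi}$ is real and annihilates $A(R)$. By (b)
and polarization, every $\omega_{\xi,\eta}$ is a holomorphic
differential on the double. For a pair as in ($*$) we have
$\omega_{f\xi,\eta}=f\omega_{\xi,\eta}$. A quotient of two nonzero
holomorphic differentials has degree at most $2g-2$, so both sides
vanish. By ($*$), all the $\omega_{\xi,\eta}$ are zero.

It follows that $u(Z)\xi\mapsto u\xi$, for $u\in C(\partial R)$ and
$\xi\in\mathcal H$, identifies a reducing subspace of $Z$ with
$L^2(\rho\,ds)$. The compression of $W$ to this subspace commutes with
$Z$, so it is multiplication by some $y\in L^\infty$. For
$\sigma\in\T$ let $s_\sigma(\zeta)=\max\{\re(\sigma x):x\in X_\zeta\}$.
Compressing the inequality $\re(\sigma W)\le s_\sigma(Z)$ gives
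$\re(\sigma y)\le s_\sigma$. By convexity, $y(\zeta)\in X_\zeta$ almost
everywhere.

Let $p$ be a polynomial with $p|_D=w$. The dilation identity shows that
$(y-p)\xi\hat\eta$ annihilates $A(R)$ for all $\xi,\eta\in\mathcal H$.
So it belongs to $\mathcal M(\emptyset)$. By Lemma \ref{nozero}, $y-p$
is the boundary function of a holomorphic function that vanishes on
$D$. This function lies in the Smirnov class, because $\xi\hat\eta$ is
analytic across $\partial R$, and its boundary values are bounded.
Hence $y\in\mathcal S$ and $y|_D=w$.
\end{proof}

Thus none of the pairs $(T,w^j(T))$ dilates. The next lemma says that
scalar functions can detect this only for special weights. Let $Q$ be
the union of $D$ and the zero set of $\theta_0$ in $R$. It is finite by
Lemma \ref{dual}.

\begin{lem}\label{blowup}
Suppose that for infinitely many $j$ the set $\widehat X$ is not a
spectral set for $(T,w^j(T))$. Then $\rho=|m|$ on $\partial R$, where
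$m$ is meromorphic near $\overline R$ and all its zeros and poles in
$\overline R$ lie in $Q$.
\end{lem}

\begin{proof}
We pass to subsequences freely. There are $h_j\in\mathcal A$ with
$\|h_j\|_X\le1$, and unit vectors $\xi_j,\eta_j\in\mathcal H$, such that
$\re\langle h_j(T,w^j(T))\xi_j,\eta_j\rangle>1$. We may assume that
$\xi_j\to\xi$ and $\eta_j\to\eta$. Put $\theta_j=\xi_j\hat\eta_j$ and
$\theta=\xi\hat\eta\neq0$. The function
\[
\ell_j(\zeta,x)=\tfrac12\bigl(|\xi_j(\zeta)|^2+|\eta_j(\zeta)|^2\bigr)
-\re\bigl(h_j(\zeta,x)\xi_j(\zeta)\overline{\eta_j(\zeta)}\bigr)
\]
is harmonic in $x$, and on $X$ it satisfies
\begin{equation}\label{ellpos}
\ell_j\ge\tfrac12(|\xi_j|-|\eta_j|)^2\ge0 .
\end{equation}
The function $\Lambda_j(w)=1-\re\langle h_j(T,w(T))\xi_j,\eta_j\rangle$
is pluriharmonic on $\C^D$, and
\begin{equation}\label{Lambda}
\Lambda_j(y|_D)=\int_{\partial R}\ell_j(\zeta,y(\zeta))\rho\,ds\ge0
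\qquad(y\in\mathcal S).
\end{equation}
The origin is an interior point of $\mathcal S|_D$, and
$\Lambda_j(w^j)<0$. By the minimum principle,
$\delta_j=\Lambda_j(0)$ lies in $(0,2]$. Put
\[
L_j=\Lambda_j/\delta_j,\qquad G_j=\delta_j^{-1}\partial h_j/\partial w .
\]

\emph{Step 1: compactness.} The fibres satisfy a uniform interior ball
condition. So, by the inequalities of Harnack and Hopf, there are
$c,C>0$ such that every nonnegative harmonic function $\ell$ on a fibre
$X_\zeta$ satisfies
\[
\ell(x)\ge c(1-s)\ell(0),\qquad|\nabla\ell(x)|\le\frac{C\ell(x)}{1-s}
\qquad(x\in sX_\zeta,\ 0\le s<1).
\]
Apply these to $\ell_j$ and integrate. For $y\in s\mathcal S$ we get
\begin{equation}\label{est}
L_j(y|_D)\ge c(1-s),\qquad
\int_{\partial R}|G_j(\zeta,y(\zeta))\,\theta_j|
\le\frac{C\,L_j(y|_D)}{1-s}.
\end{equation}
Since $L_j(0)=1$, Harnack's inequality bounds $L_j$ on
$s\mathcal S|_D$ independently of $j$. So, for fixed $s$, the
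differentials $G_j(z,y(z))\theta_j\prod_{a\in D}(z-a)$ are bounded in
$H^1$, and hence on compact subsets of $R$, uniformly in $j$ and
$y\in s\mathcal S$. Divide by $\theta_j\prod_{a\in D}(z-a)$ on circles
that avoid $D$ and the zeros of $\theta$, and apply the maximum
principle. It follows that the $G_j$ are locally uniformly bounded on
$U$. We may assume that $G_j\to G$ locally uniformly on $U$.

By \eqref{pairing}, the gradients of the $L_j$ converge locally
uniformly on the convex set $\prod_{a\in D}U_a$, which contains $0$ and
$w^0$. So $L_j\to L$ there, together with first derivatives. As the
graph of $\varphi$ lies in $U$, we can define a meromorphic
differential on $R$ by
\begin{equation}\label{factor}
\theta_*=G(z,\varphi(z))\,\theta .
\end{equation}
The derivative of $L$ at $w^0$ in a direction $u$ is $-\re\theta_*[u]$.
From $L_j(w^j)<0\le L_j(w^0)$ and $j(w^j-w^0)\to v$ we obtain
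\begin{equation}\label{sign}
L(w^0)=0,\qquad\re\theta_*[v]\ge0 .
\end{equation}

\emph{Step 2: $\theta_*$ is a nonzero element of $\mathcal C(D)$.}
The first estimate in \eqref{est} gives $L(sw^0)\ge c(1-s)$. So
$\theta_*\ne0$. Since $L$ is smooth and $L(w^0)=0$, we also have
$L(sw^0)=O(1-s)$. Put $y=s\varphi$ in the second estimate, let
$j\to\infty$, and then let $s\to1$. Closed balls of $H^1$ are closed
under locally uniform convergence, so $\theta_*\in\mathcal M(D)$.

Let $y$ be a continuous section, and put $y_t=\varphi+t(y-\varphi)$ for
$0<t<1$. Its graph lies in $U$. Let $\chi>0$ be real analytic on
$\partial R$. By \eqref{ellpos} and \eqref{Lambda},
\begin{align*}
\frac1{\delta_j}\re\int_{\partial R}\chi\,
\bigl(h_j(\zeta,\varphi)-h_j(\zeta,y_t)\bigr)\theta_j
&=\frac1{\delta_j}\int_{\partial R}\chi\,
\bigl(\ell_j(\zeta,y_t)-\ell_j(\zeta,\varphi)\bigr)\rho\,ds\\
&\ge-\|\chi\|_\infty L_j(w^0),
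\end{align*}
and the last expression tends to $0$. The function $\chi$ is
holomorphic near $\partial R$, so the contour on the left can be moved
slightly into $R$. There we let $j\to\infty$, divide by $t$, and let
$t\to0$. Since $\theta_*\in\mathcal M(D)$, the contour can then be moved
back. The result is $\re\int_{\partial R}\chi(\varphi-y)\theta_*\ge0$.
As $\chi$ is arbitrary,
\begin{equation}\label{support}
\re\bigl((\varphi-y)\theta_*/ds\bigr)\ge0\quad\text{almost everywhere.}
\end{equation}

Every $x\in\Int X_\zeta$ is the value at $\zeta$ of a continuous
section. Indeed, take $x\,\psi(p^n)$ with $n$ large, where $p\in A(R)$
peaks at $\zeta$ and $\psi$ maps $\D$ conformally onto a thin ellipse
with major axis $[-\varepsilon,1]$, fixing $0$ and $1$. Applying
\eqref{support} to a countable dense set of continuous sections
therefore gives $\theta_*\in\mathcal C(D)$.

\emph{Step 3: conclusion.} By \eqref{sign} and Proposition \ref{exit},
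$\theta_*$ is a nonzero multiple of $\theta_0$. The first factor in
\eqref{factor} is holomorphic. So every zero of $\xi$ or $\hat\eta$ in
$R\setminus D$ is a zero of $\theta_0$. Also
$\Lambda_j(w^0)=\delta_jL_j(w^0)\to0$. By \eqref{ellpos} and
\eqref{Lambda}, this gives $|\xi|=|\eta|$ on $\partial R$. The function
$m=\hat\eta/(\xi\,dz)$ thus has modulus $\rho$ on $\partial R$, and its
zeros and poles in $\overline R$ lie in $Q$.
\end{proof}

\noindent\textit{Proof of Theorem} \ref{multi}.
For $\tau\in\mathbb R$, let $\rho_\tau$ equal $e^\tau$ on the outer
boundary curve and $1$ on the others. Suppose that $\rho_\tau=|m|$ and
$\rho_{\tau'}=|m'|$ as in Lemma \ref{blowup}. Suppose also that $m$ and
$m'$ have the same order at each point of $Q$ and the same winding
number along each boundary curve. Then $m/m'=e^\psi$ with
$\psi\in A(R)$, and $\psi(\partial R)$ lies in a union of two vertical
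lines. No nonempty bounded open set has its boundary in such a union, so
$\psi$ is constant. Since $g\ge1$, this forces $\tau=\tau'$.

There are only countably many choices of orders and winding numbers.
Hence the conclusion of Lemma \ref{blowup} fails for all but countably
many $\tau$. For any such $\tau$ and all large $j$, the pair
$(T,w^j(T))$ has its spectrum in $U$ and has $\widehat X$, and therefore
$K$, as a spectral set. By Proposition \ref{exit}(2) and Lemma
\ref{rigid}, it has no normal dilation on $K$. Its size is $|D|$. \qed

\section{PRODUCTS AND SYMMETRIZED PRODUCTS}

\begin{thm}\label{products}
Let $R_1$, $R_2$ and $R$ be bounded planar domains, each bounded by
finitely many disjoint Jordan curves.
\begin{enumerate}
\item Rational dilation holds on $\overline{R_1}\times\overline{R_2}$
if and only if $R_1$ and $R_2$ are both simply connected.
\item Rational dilation holds on $\Gamma(R)$ if and only if $R$ is
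simply connected.
\end{enumerate}
Whenever it fails, it fails for a pair of matrices. If one of the
domains involved is doubly connected, it fails for $3\times3$ matrices.
\end{thm}

\begin{proof}
By Mergelyan's theorem, the closure of
$\Rat(\overline{R_1}\times\overline{R_2})$ is the closed span of
$A(R_1)\otimes A(R_2)$. The closure of $\Rat(\Gamma(R))$ is identified
with the symmetric functions in the closed span of $A(R)\otimes A(R)$.
Rational dilation means that all contractive unital representations of
these algebras are completely contractive. So it depends only on the
conformal types of the domains. We may assume that each domain is $\D$
with finitely many disjoint closed discs removed. The positive
assertions are then the theorems of And\^o \cite{And} and of Agler and
Young \cite{AY}.

Let $R=R_1$ be multiply connected. Apply Theorem \ref{multi} to
$\overline R\times\overline\D$. We get a pair $(T,W)$ and, by Arveson's
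theorem, a rational matrix function $F$ with
\begin{equation}\label{gap}
\|F\|_{\overline R\times\overline\D}<1<\|F(T,W)\|.
\end{equation}
Replace $W$ by $sW$, where $s<1$ is so close to $1$ that \eqref{gap}
persists. Now $\overline R\times s\overline\D$ is a spectral set for
$(T,W)$. For $0<r<1$ let $m_r(w)=(w+r)/(1+rw)$. The discs
$m_r(s\overline\D)$ shrink to the point $1$ as $r\to1$, so they
eventually lie in $R_2$. Then $\overline R\times\overline{R_2}$ is a
spectral set for $(T,m_r(W))$. The function $F(z,m_r^{-1}(w))$ shows
that it is not a complete spectral set. This proves (1).

Taking $R_2=R$, we see that $\Gamma(R)$ is a spectral set for
$(T+m_r(W),Tm_r(W))$ when $r$ is close to $1$. Multiply $F$ by
\[
\Bigl(\frac{1-z}2\Bigr)^\varepsilon\Bigl(\frac{1+w}2\Bigr)^\varepsilon,
\]
with $\varepsilon>0$ so small that \eqref{gap} persists. The new $F$ is
a uniform limit of rational functions, and it vanishes when $z=1$ and
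when $w=-1$. Consider the symmetric function
\[
F_r(z,w)=F(z,m_r^{-1}(w))+F(w,m_r^{-1}(z))
\qquad(z,w\in\overline R).
\]
Put $\gamma=1-\|F\|_{\overline R\times\overline\D}$. There is a
neighbourhood $V$ of $1$, independent of $r$, such that the second term
has norm less than $\gamma$ for $w\in V$. Outside $V$ we have
$m_r^{-1}(w)\to-1$ uniformly, so there the first term has norm less
than $\gamma$ for $r$ close to $1$. Thus $\|F_r\|<1$ on
$\overline R\times\overline R$.

At the pair $(T,m_r(W))$, the first term equals $F(T,W)$. The second
tends to $0$ as $r\to1$, because the joint eigenvectors are fixed and
the eigenvalues of $m_r(W)$ tend to $1$. So $\|F_r(T,m_r(W))\|>1$ for
$r$ close to $1$, and $\Gamma(R)$ is not a complete spectral set. This
proves (2). Neither construction changes the size of the matrices.
\end{proof}

\section{RIGIDITY OF THE BIDISC}

It remains to treat a set $K$ fibred over $\D$. We use the following
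theorem of Forstneri\v c \cite{Fo}. Let $M\subseteq\T\times\C$ be a
smooth torus whose fibres form a smooth family of Jordan curves
surrounding $0$. Then each fibre of the polynomial hull of $M$ over
$\overline\D$ is a closed Jordan domain. Moreover, there is a smooth
function $F:\overline\D\times\T\to\C\setminus\{0\}$, holomorphic in the
first variable, such that $F(\lambda,\cdot)$ is a diffeomorphism onto
the boundary of the fibre over $\lambda$.

Apply this first to the curves $\bar\zeta\,\partial X_\zeta$. Let $Y$ be
the fibre of their hull over $0$. We obtain zero-free functions
$v_t\in A(\D)$, for $t\in\partial Y$, with $v_t(0)=t$ and
$\zeta v_t(\zeta)\in\partial X_\zeta$. Their graphs over $\overline\D$
are pairwise disjoint.

Let $\mathcal B$ be the closure of the set of gradients
$(\partial_\lambda h,\partial_wh)(0,0)$ of the functions $h\in\Rat(K)$
with $h(0,0)=0$ and $\|h\|_K\le1$. If $\lambda v(\lambda)$ is a
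section, the Schwarz lemma gives $|a+bv(0)|\le1$ for
$(a,b)\in\mathcal B$. So $\mathcal B$ is compact. For $b\ne0$, the disc
\[
\Delta_{a,b}=\{t:|a+bt|\le1\}
\]
contains $Y$ and a fixed neighbourhood of $0$.

\begin{lem}\label{twopoints}
Suppose that rational dilation holds on $K$. Then any two points
$t_1\ne t_2$ of $\partial Y$ lie on the boundary of one of the discs
$\Delta_{a,b}$, where $(a,b)\in\mathcal B$ and $b\neq0$.
\end{lem}

\begin{proof}
For small $\varepsilon>0$ put $\kappa=\varepsilon^{3/2}$,
$t_i'=(1-\kappa)t_i$, and
\[
A=\begin{pmatrix}t_1'&\varepsilon\\0&t_2'\end{pmatrix},\qquad
N_1=\begin{pmatrix}0&0\\I&0\end{pmatrix},\qquad
N_2=\begin{pmatrix}0&0\\A&0\end{pmatrix}.
\]
We claim that for small $\varepsilon$ the commuting pair $(N_1,N_2)$ on
$\C^2\oplus\C^2$ has no normal dilation on $K$.

Suppose that $(Z,W)$ is one, and identify $e\in\C^2$ with $e\oplus0$.
As $Z$ is a contraction, $Ze=0\oplus e$. So $\C^2\oplus\C^2$ lies in
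the spectral subspace of $Z$ for $\T$, and we may assume that the
spectrum of $(Z,W)$ lies in $X$. Put $V=Z^*W$. For $q,v\in A(\D)$, the
dilation identity for $q(\lambda)(w-\lambda v(\lambda))$ gives
\begin{equation}\label{moment}
\langle q(Z)(V-v(Z))e,e'\rangle=q(0)\langle(A-v(0))e,e'\rangle
\qquad(e,e'\in\C^2).
\end{equation}

Write $v_i=v_{t_i}$. Let $\nu_i(\zeta)$ be the outer unit normal to
$\bar\zeta X_\zeta$ at $v_i(\zeta)$. It is smooth, and it has winding
number zero because $\re(\bar\nu_iv_i)>0$. So there is an invertible
$q_i\in A(\D)$ with $q_i\nu_i>0$ on $\T$. The fibres have positive
curvature, so for some $c>0$,
\[
\re\bigl(q_i(\zeta)(v_i(\zeta)-x)\bigr)\ge c|x-v_i(\zeta)|^2
\qquad(\zeta\in\T,\ x\in\bar\zeta X_\zeta).
\]
Let $e_1,e_2$ be the standard basis. By the spectral theorem and
\eqref{moment},
\[
c\|(V-v_i(Z))e_i\|^2\le\re\bigl(q_i(0)(t_i-t_i')\bigr)=O(\kappa).
\]
The operator $P=(v_1(Z)-v_2(Z))^{-1}(V-v_2(Z))$ is normal, and the
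vectors $(I-P)e_1$ and $Pe_2$ have norm $O(\kappa^{1/2})$. By normality
the same is true of $(I-P^*)e_1$ and $P^*e_2$. Using $P^*P=PP^*$ once
more,
\[
\langle(P-P^*)e_2,e_1\rangle
=\langle Pe_2,(I-P)e_1\rangle-\langle P^*e_2,(I-P^*)e_1\rangle
=O(\kappa).
\]
By \eqref{moment}, the left side equals $\varepsilon/(t_1-t_2)$. The
implied constants do not depend on $\varepsilon$ or on the dilation.
Since $\kappa=o(\varepsilon)$, the claim follows.

By hypothesis, then, $K$ is not a spectral set for $(N_1,N_2)$. After
composition with an automorphism of $\D$, a function that violates the
inequality vanishes at the origin. So $\|a+bA\|>1$ for some
$(a,b)\in\mathcal B$, and necessarily $b\ne0$. For a triangular matrix
this means that
\[
\varepsilon^2|b|^2>(1-|a+bt_1'|^2)(1-|a+bt_2'|^2)\ge|b|^2d_1d_2,
\]
where $d_i$ is the distance from $t_i'$ to $\partial\Delta_{a,b}$. This
disc contains $t_i$ and a fixed neighbourhood of $0$, so
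$d_i\ge c'\kappa$ for some $c'>0$. Hence both $d_1$ and $d_2$ are
$O(\varepsilon^{1/2})$.

By strict convexity of the fibres, $\lambda((v_1+v_2)/2+x)$ is a section
for all small constants $x$. So $\Delta_{a,b}$ also contains a fixed
neighbourhood of $(t_1+t_2)/2$. Since $t_1$ and $t_2$ approach its
boundary, its radius $1/|b|$ stays bounded as $\varepsilon\to0$. Any
limit point of the pairs $(a,b)$ gives the required disc.
\end{proof}

\begin{prop}\label{disc}
If rational dilation holds on a set $K$ fibred over $\D$, then $K$ is
trivial.
\end{prop}

\begin{proof}
Fix $t_1\in\partial Y$. As $\partial Y$ is smooth, the discs that
contain $Y$ and have $t_1$ on their boundary are nested and tangent at
$t_1$. At most one of them has a second point of $Y$ on its boundary.
By Lemma \ref{twopoints}, therefore, $Y=\Delta_{a,b}$ for a single pair
$(a,b)\in\mathcal B$.

Choose functions $h_j$ as in the definition of $\mathcal B$, with
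gradients tending to $(a,b)$. For $t\in\partial Y$, the functions
$h_j(\lambda,\lambda v_t(\lambda))$ are bounded by $1$, and their
derivatives at $0$ tend to the unimodular number $a+bt$. So they
converge in $H^2$ to $(a+bt)\lambda$. On the torus
$M=\{(\zeta,w):\zeta\in\T,\ w\in\partial X_\zeta\}$ define a smooth
unimodular function $G$ by
\[
G(\zeta,\zeta v_t(\zeta))=(a+bt)\zeta .
\]
By dominated convergence, $h_j\to G$ in $L^2(M)$. Hence
$G(\zeta,\cdot)$ extends holomorphically to $\Int X_\zeta$ for almost
every $\zeta$, and by continuity for every $\zeta$. It maps
$\partial X_\zeta$ bijectively onto $\T$, so the extension is a
conformal map onto $\D$.

Now let $F$ be Forstneri\v c's function for $M$. The same convergence
shows that $\zeta\mapsto G(\zeta,F(\zeta,\sigma))$ belongs to $A(\D)$
for almost every, and hence for every, $\sigma\in\T$. The function
$G(\zeta,w)/w$ has winding number zero along the fibres of $M$ and
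along the curves $w=\zeta v_t(\zeta)$. These generate the first
homology of $M$, so it has winding number zero along every closed
curve. Since $F(\cdot,\sigma)$ has no zeros, the inner function
$G(\zeta,F(\zeta,\sigma))$ has winding number zero. It is therefore a
constant $u(\sigma)$, and $\sigma\mapsto u(\sigma)$ is a diffeomorphism
of $\T$.

Define $\Phi(\lambda,u(\sigma))=F(\lambda,\sigma)$. This function is
holomorphic in $\lambda$, and for $\zeta\in\T$ the function
$\Phi(\zeta,\cdot)$ is the inverse of the conformal map
$G(\zeta,\cdot)$. So $\Phi$ extends to a member of the bidisc algebra.
Each $\Phi(\lambda,\cdot)$ maps $\T$ homeomorphically onto the boundary
of the fibre of $\widehat X$ over $\lambda$. By the argument principle,
it maps $\overline\D$ homeomorphically onto that fibre. Thus
$(\lambda,u)\mapsto(\lambda,\Phi(\lambda,u))$ is a homeomorphism of
$\overline\D{}^2$ onto $\widehat X$.

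It remains to show that $K=\widehat X$. The interior of $K$ is
connected, and a subsequence of $(h_j)$ converges on it to a function
$h$ with $h(0,0)=0$ and $|h|<1$. Convergence in $L^2(M)$ gives
$h(\lambda,\Phi(\lambda,u))=u$ on $\D^2$. So no point
$(\lambda,\Phi(\lambda,u))$ with $|u|=1$ is interior to $K$. Hence
$\Int\widehat X$ is both open and closed in $\Int K$. The two interiors
coincide, and $K=\widehat X$.
\end{proof}

Together with Theorem \ref{multi}, this yields the classification.

\begin{thm}\label{classification}
Let $K$ be fibred over $R$ in the sense of Definition \ref{fibred}.
Then rational dilation holds on $K$ if and only if $K$ is trivial.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{multi} and Proposition \ref{disc}.
Let $K$ be trivial. It is a union of graphs of continuous sections, so
$K=\widehat X$ is polynomially convex. Let $(\lambda,G(\lambda,w))$ be
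the inverse of the trivializing map. The function $G$ is continuous on
$K$ and holomorphic in its interior. For $r<1$, all the functions
$r\Phi(\cdot,u)+x$, with $x$ a sufficiently small constant, are
sections. So $(s\lambda,rw)\in\Int K$ for all $(\lambda,w)\in K$ when
$s<1$ is close enough to $1$. By the Oka--Weil theorem,
$G(s\lambda,rw)$ is a uniform limit of polynomials on $K$, and hence so
is $G$. The closure of $\Rat(K)$ is thus identified with the bidisc
algebra, and And\^o's theorem applies.
\end{proof}

We end with a family that joins the two classical cases. Recall that
$\Gamma=\{(\beta+\bar\beta p,p):|\beta|\le1,\ |p|\le1\}$. The sets
\[
K_r=\{(\lambda,\beta+r\lambda\bar\beta):|\lambda|\le1,\ |\beta|\le1\},
\qquad0\le r\le1,
\]
begin with the bidisc at $r=0$. For $r>0$, the set $K_r$ is linearly
equivalent to $\Gamma\cap\{|p|\le r\}$.

\begin{cor}
Rational dilation holds on $K_r$ if and only if $r=0$ or $r=1$.
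\end{cor}

\begin{proof}
The two end points are covered by \cite{And} and \cite{AY}. Let
$0<r<1$. The set $K_r$ is polynomially convex, since $\Gamma$ is, and
its fibres are ellipses. So it is fibred over $\D$. Suppose that it is
trivial. For $u\in\T$, the graph of $\Phi(\cdot,u)$ is a complex curve
in the real hypersurface $|\beta|=1$. This hypersurface is foliated by
the complex curves on which $\beta$ is constant, so the graph is one of
them. Thus $\Phi(\lambda,u)=\beta(u)+r\lambda\overline{\beta(u)}$ for
$u\in\T$. Both $\beta$ and $\bar\beta$ then belong to $A(\D)$, so
$\beta$ is constant. This contradicts injectivity. Now apply Theorem
\ref{classification}.
\end{proof}

\end{document}
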